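\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\col}{col}
\newcommand{\sh}{\partial}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}

\title{Conlon's Conjecture for Algebraic Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge3$ and let $\ell>r$ be a multiple of $r$. Conlon conjectured that an $n$-vertex $r$-uniform hypergraph with no tight cycle of length $\ell$ has $O(n^{r-1+c/\ell})$ edges, where $c$ depends only on $r$. The best known bound has an extra factor $\log\ell$ in the error term of the exponent. We prove the conjecture, with $c=16r^4$, for all hypergraphs defined over finite fields by polynomial conditions of bounded complexity, and for their dense subgraphs. For these hypergraphs the order $1/\ell$ is best possible.

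The proof gives a criterion that applies to any hypergraph: a tight cycle of the conjectured length exists whenever the endpoints of short random walks are not concentrated on a small part of their support. The conjecture for arbitrary hypergraphs remains open.
\end{abstract}

\section{AI Declaration Statement}
The proofs and the text of this paper were produced by an AI system, starting from the paper of Mubayi and Verstra\"ete~\cite{MV} on Kalai's Conjecture. The aim was to prove Conjecture~\ref{conj:conlon} in full, and the paper falls short of that aim. In particular, it does not improve the upper bound on $\ex(n,C_\ell^r)$ itself. Theorem~\ref{thm:flat} isolates the one hypothesis that we could not remove, and Theorem~\ref{thm:main} is unconditional. The arguments have not been checked by a human.

\section{Introduction}\label{sec:introduction}

An \emph{$r$-graph} is a finite hypergraph whose edges have size $r$. We write $\ex(n,F)$ for the largest number of edges in an $F$-free $r$-graph on $n$ vertices, and $\sh H$ for the family of $(r-1)$-sets that lie in an edge of $H$.

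Two basic results of extremal graph theory bound the Tur\'an numbers of trees and of even cycles. For trees the hypergraph analogue is now known. Mubayi and Verstra\"ete~\cite{MV}, presenting a proof found by GPT-6 Astra, established Kalai's Conjecture: an $r$-graph $H$ that omits a tight tree with $t$ edges satisfies $|E(H)|\le(t-1)|\sh H|/r$. The extremal examples~\cite{Frederickson} and a sharp counting version~\cite{Counting} followed shortly afterwards.

For even cycles, the Bondy--Simonovits Theorem~\cite{BS} gives $\ex(n,C_\ell)=O(n^{1+2/\ell})$, and the hypergraph analogue is open. The \emph{tight cycle} $C_\ell^r$ has $\ell>r$ vertices in a cyclic order, and its edges are the sets of $r$ consecutive vertices. It is $r$-partite exactly when $r$ divides $\ell$. Conlon (see~\cite{Conlon,MPS}) proposed the following.

\begin{conjecture}\label{conj:conlon} {\bf (Conlon's Conjecture)}
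For every $r\ge3$ there is a constant $c$ such that, for every multiple $\ell>r$ of $r$,
\begin{equation}\label{eq:conlon}
\ex(n,C_\ell^r)=O\bigl(n^{r-1+c/\ell}\bigr).
\end{equation}
\end{conjecture}

Verstra\"ete~\cite{Verstraete} suggested the value $c=2(r-1)$. When tight cycles of all lengths are forbidden, Sudakov and Tomon~\cite{ST} proved the upper bound $n^{r-1+o(1)}$, Letzter~\cite{Letzter} improved it to $O(n^{r-1}\log^5n)$, and B.~Janzer~\cite{BJanzer} gave a construction with $\Omega(n^{r-1}\log n/\log\log n)$ edges. Tomon~\cite{Tomon} showed that $n^{2+\alpha}$ triples force triangulations of the cylinder and the M\"obius strip on $O(\alpha^{-1}\log\alpha^{-1})$ vertices. For a tight cycle of fixed length, the best bound we know of is the recent estimate~\cite{Recent}
\begin{equation}\label{eq:previous}
\ex(n,C_{rk}^r)=O\bigl(n^{r-1+c_r(\log k)/k}\bigr),\qquad c_r=\frac{2(r-1)^2}{r}.
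\end{equation}
The question left by~\eqref{eq:previous} is whether the logarithm belongs there.

\subsection{Main Theorem}

For degenerate Tur\'an problems, the main source of constructions that beat the probabilistic bound is algebra over finite fields. Generalized polygons, the graphs of Lazebnik and Ustimenko~\cite{LU}, and the random algebraic constructions of Bukh~\cite{Bukh} are examples. We show that no construction of this kind can disprove Conjecture~\ref{conj:conlon}.

An $r$-graph $G$ is \emph{algebraic over $\F_q$ of complexity at most $D$} if $V(G)\subseteq\F_q^D$ and the set
\[
\{(x_1,\ldots,x_r)\in(\F_q^D)^r:\{x_1,\ldots,x_r\}\in E(G)\}
\]
is a Boolean combination of the zero sets of at most $D$ polynomials over $\F_q$, each of degree at most $D$. We call the elements of this set the \emph{ordered edges} of $G$, and use the same term for any $r$-graph.

\begin{theorem}\label{thm:main}
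Let $r\ge3$, $m\ge2$ and $D\ge1$ be integers, and let $\ell\ge8r^2(r+1)m$ be a multiple of $r$. There is a constant $C=C(r,\ell,D)$ with the following property. If $G$ is an algebraic $r$-graph over $\F_q$ of complexity at most $D$, and $H$ is a $C_\ell^r$-free subgraph of $G$ with at least $q^{-1/(6\ell)}|E(G)|$ edges, then
\begin{equation}\label{eq:main}
|E(H)|\;\le\;C\,|\sh H|^{1+1/(m-1)}.
\end{equation}
\end{theorem}

The subgraph $H$ need not be algebraic. The exponent in~\eqref{eq:main} does not depend on $D$ or on the characteristic.

\begin{corollary}\label{cor:main}
Let $r\ge3$, let $\ell>r$ be a multiple of $r$, and let $H\subseteq G$ be as in Theorem~\ref{thm:main}. If $H$ has $n$ vertices, then
\[
|E(H)|=O_{r,\ell,D}\bigl(n^{r-1+16r^4/\ell}\bigr).
\]
\end{corollary}

Indeed, if $\ell<32r^2(r+1)$ then the exponent exceeds $r$. Otherwise take $m=\lfloor\ell/(8r^2(r+1))\rfloor$, so that $m-1\ge\ell/(16r^2(r+1))$, and use $|\sh H|\le n^{r-1}$.

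A standard construction shows that the order $1/\ell$ is correct. Put $k=2\ell/r-1$. Lazebnik and Ustimenko~\cite{LU} define, by quadratic equations, a $q$-regular bipartite graph on two copies of $\F_q^k$ with girth at least $k+5$. Add $r-2$ further copies of $\F_q^k$, and extend each edge in all ways by one vertex from each new copy. The result is an algebraic $r$-graph of bounded complexity with $n=rq^k$ vertices and $\Omega(n^{r-1+1/k})$ edges. A copy of $C_\ell^r$ would meet the first two parts in a cycle of length $k+1$, so there is none. Hence, for fixed $r$, the Tur\'an exponent of $C_\ell^r$ among algebraic $r$-graphs is $r-1+\Theta(1/\ell)$.

\subsection{Flatness criterion}\label{subsec:criterion}

A \emph{line system} in an $r$-graph $H$ is a nonempty set $P$ of ordered edges of $H$ together with, for each $j\in[r]$, a partition of $P$ into classes called \emph{$j$-lines}. We require that members of a $j$-line differ only in coordinate $j$. Write $L_j(p)$ for the $j$-line containing $p$.

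For a word $w=j_1\cdots j_t$ over $[r]$, the \emph{$w$-walk} is the random sequence $X_0,\ldots,X_t$ in which $X_0$ is uniform on $P$ and, given the earlier terms, $X_i$ is uniform on $L_{j_i}(X_{i-1})$. The walk is allowed to stand still. Let $\mu_w$ be the distribution of $(X_0,X_t)$, and let $S_w\subseteq P^2$ be its support.

The system is \emph{$(d,\eta,\ell)$-flat} if every line has at least $d$ members and, for every word $w$ of length at most $\ell$ and every $A\subseteq P^2$,
\begin{equation}\label{eq:flat}
|A|\le d^{-1/4}|S_w|\quad\Longrightarrow\quad\mu_w(A)\le\eta.
\end{equation}
This condition does not ask the walk to mix: $S_w$ may be a polynomially small part of $P^2$.

\begin{theorem}\label{thm:flat}
Let $r\ge3$ and $m\ge1$ be integers, and let $\ell\ge8r^2(r+1)m$ be a multiple of $r$. There exist $\eta>0$ and $d_0$ such that the following holds. If an $r$-graph $H$ has a $(d,\eta,\ell)$-flat line system $P$ with $d\ge d_0$ and $|P|\le d^m$, then $H$ contains $C_\ell^r$.
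\end{theorem}

Deleting small lines shows that every $r$-graph violating~\eqref{eq:main}, with $C$ large enough, has a line system satisfying all these hypotheses except possibly~\eqref{eq:flat}. We do not know whether~\eqref{eq:flat} can always be arranged by passing to a subsystem, at the cost of a constant factor in $m$. A positive answer would prove Conjecture~\ref{conj:conlon}.

\subsection{Organization}

Section~\ref{sec:flat} proves Theorem~\ref{thm:flat} and contains the main ideas. The proofs in~\cite{ST,Letzter,Tomon} use expansion to reach a large part of the host from one place. We instead find a symmetric distribution on pairs $(x,y)$ under which a tight path runs from $x$ to $y$ with high probability. By symmetry, one also runs from $y$ to $x$.

The description of tight paths by lines is due to Sudakov and Tomon~\cite{ST}. So is the observation that a set which does not expand in some direction survives a step in that direction, and Lemma~\ref{lem:step} is a version of this for measures. Reflection symmetry is the basis of the homomorphism counting approach to even cycles, as in the work of O.~Janzer~\cite{OJanzer}. To our knowledge, Lemma~\ref{lem:shift} and its use to orient a reflected walk are new.

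Section~\ref{sec:algebraic} shows that algebraic hypergraphs have flat line systems, and so proves Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:flat}}\label{sec:flat}

\subsection{Definitions and notation}\label{subsec:defns}

Fix $r$, $m$ and $\ell$, and let $P$ be a $(d,\eta,\ell)$-flat line system in $H$ with $|P|\le d^m$. In this section $o(1)$ denotes a quantity that tends to zero, uniformly in $H$ and $P$, as $\eta\to0$ and $d\to\infty$. An event holds \emph{with high probability} if it fails with probability $o(1)$. Letters and coordinates are read modulo $r$.

A sequence that can occur as the $w$-walk has probability
\begin{equation}\label{eq:walk}
\frac1{|P|}\prod_{i=1}^t\frac1{|L_{j_i}(X_i)|}.
\end{equation}
Each $X_i$ is uniform on $P$, and the $w$-walk read backwards is the walk of the reversed word. Since a walk may stand still,
\begin{equation}\label{eq:subword}
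S_{w'}\subseteq S_w\qquad\text{whenever $w'$ is a subsequence of $w$.}
\end{equation}
In particular $|P|\le|S_w|\le|P|^2$ for every word $w$.

For random variables $Y$ and $Z$ with finite ranges, put
\[
\col(Y\mid Z)=\mathbb E\sum_y\mathbb P(Y=y\mid Z)^2.
\]
This is the probability that two copies of $Y$, conditionally independent given $Z$, are equal. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\col(Y\mid Z)\le\col(Y\mid Z,Z').
\end{equation}
For the $w$-walk $X_0,\ldots,X_t$ and a letter $j$, define
\[
\kappa(w,j)=\col\bigl(X_t\mid X_0,L_j(X_t)\bigr).
\]
When $\kappa(w,j)$ is small, the walk from $X_0$ typically reaches many members of the line $L_j(X_t)$. For all words $v$ and $w$,
\begin{equation}\label{eq:prepend}
\kappa(vw,j)\le\kappa(w,j).
\end{equation}
To see this, use~\eqref{eq:jensen} to condition also on $X_{|v|}$. By the Markov property, the conditioning on $X_0$ may then be dropped.

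Let $x,p\in P$ and $r\le s\le\ell$. An \emph{$s$-path from $x$ to $p$} is a sequence of distinct vertices $v_1,\ldots,v_{s+r}$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $r$ consecutive vertices form an edge of $H$;
\item $v_i$ is coordinate $i$ of $x$ for $1\le i\le r$, and is coordinate $i$ of $p$ for $s<i\le s+r$.
\end{enumerate}
Its \emph{internal} vertices are $v_{r+1},\ldots,v_s$. The pair $(x,p)$ is \emph{$s$-linked} if, for every set $U$ of at most $2\ell-s$ vertices, none of them in $x$ or $p$, some $s$-path from $x$ to $p$ avoids $U$. Taking $U=\varnothing$ shows that $x$ and $p$ then have no common vertex. A word $w$ is \emph{$s$-linked} if a pair drawn from $\mu_w$ is $s$-linked with high probability.

An \emph{ordering} is a word that uses every letter exactly once. For an ordering $z$, let $z^a$ be the concatenation of $a$ copies of $z$, and let $z_b$ consist of the first $b$ letters of $zzz\cdots$. We put
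\[
u=1\,2\cdots r,\qquad \bar u=r\cdots2\,1,\qquad a_0=2rm,\qquad s_0=2ra_0=4r^2m.
\]

\subsection{Shifting lemma}\label{subsec:shift}

The next lemma is the key step, and the only place where~\eqref{eq:flat} is used. It is easy to show that the number of endpoint pairs grows slowly at \emph{most} steps of a long walk. We need this at \emph{every} step after the walk turns around, and in every direction. Periodicity lets us move an extra letter from the end of the word to its beginning, where the pigeonhole principle and~\eqref{eq:prepend} apply.

\begin{lemma}\label{lem:shift}
Let $y$ and $z$ be orderings, let $a\ge a_0$ and $0\le b\le s_0$, and let $j\in[r]$. Then
\begin{equation}\label{eq:shift}
\kappa(y^az_b,j)\le\eta+d^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i\le2m$ let $n_i=|S_{y^{ir}z_b}|$. Since $n_{2m}\le|P|^2\le d^mn_0$, there is an $i<2m$ with $n_{i+1}\le d^{1/2}n_i$. Put $w=y^{ir}z_b$. This word has length at most $6r^2m\le\ell$, and by~\eqref{eq:prepend} it suffices to bound $\kappa(w,j)$.

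Any $r$ consecutive letters of $zzz\cdots$ include $j$, so $z_bj$ is a subsequence of $z_{b+r}$. By periodicity, $z_{b+r}=z\,z_b$. Moreover $z$ is a subsequence of $y^r$. Hence $wj$ is a subsequence of $y^{ir}y^rz_b$, and~\eqref{eq:subword} gives
\begin{equation}\label{eq:growth}
|S_{wj}|\le n_{i+1}\le d^{1/2}|S_w|.
\end{equation}

Let $\mathcal Q=\{(x,L_j(p)):(x,p)\in S_w\}$. The sets $\{x\}\times L$ with $(x,L)\in\mathcal Q$ partition $S_{wj}$, and each has at least $d$ elements. So $|\mathcal Q|\le d^{-1/2}|S_w|$. For $(x,p)\in S_w$ write
\[
f(x,p)=\frac{\mu_w(x,p)}{\mu_w(\{x\}\times L_j(p))},
\]
and let $A$ be the set of pairs with $f(x,p)\ge d^{-1/4}$. Each member of $\mathcal Q$ accounts for at most $d^{1/4}$ pairs of $A$. Thus $|A|\le d^{-1/4}|S_w|$, and $\mu_w(A)\le\eta$ by~\eqref{eq:flat}. Finally,
\[
\kappa(w,j)=\sum_{(x,p)\in S_w}\mu_w(x,p)f(x,p)\le\mu_w(A)+d^{-1/4}\le\eta+d^{-1/4}.\qedhere
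\]
\end{proof}

\subsection{The forward word}\label{subsec:forward}

\begin{lemma}\label{lem:forward}
The word $u^{2a_0}$ is $s_0$-linked.
\end{lemma}

\begin{proof}
Write $s=s_0$, and let $X_0,\ldots,X_s$ be the walk of $u^{2a_0}=u_s$. Let $X_0=(v_1,\ldots,v_r)$, and for $1\le i\le s$ let $v_{i+r}$ be coordinate $i$ of $X_i$. The entries of $X_i$ are then $v_{i+1},\ldots,v_{i+r}$. At each step the new vertex is uniform among at least $d$ vertices. So with high probability $v_1,\ldots,v_{s+r}$ are distinct, and they form an $s$-path from $X_0$ to $X_s$.

We claim that every internal vertex satisfies
\begin{equation}\label{eq:spread}
\col(v_i\mid X_0,X_s)=o(1)\qquad(r<i\le s).
\end{equation}
Suppose first that $i>s/2$, and let $L=L_i(X_{i-1})$ be the line used at step $i$. Given $L$, the vertex $v_i$ and the edge $X_{i-1}$ determine each other. Given $X_0$ and $L$, the edges $X_{i-1}$ and $X_s$ are independent. Hence~\eqref{eq:jensen} gives
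\[
\col(v_i\mid X_0,X_s)\le\col(X_{i-1}\mid X_0,X_s,L)=\kappa(u_{i-1},i).
\]
As $i-1\ge s/2=ra_0$, Lemma~\ref{lem:shift} with $y=z=u$ shows that this is $o(1)$. If $i\le s/2$, apply the same argument to the reversed walk, with the edge $X_{i-r}$ and the line $L_i(X_{i-r})$ used at step $i-r$. This bounds the left side of~\eqref{eq:spread} by $\kappa(\bar u_{s-i+r},i)$. Here $ra_0\le s-i+r\le s$, so Lemma~\ref{lem:shift} applies with $y=z=\bar u$. This proves~\eqref{eq:spread}.

Now take $2\ell+1$ copies of the walk with the same endpoints, conditionally independent given those endpoints. Let $v_i$ and $v'_k$ be internal vertices of two different copies. The inequality $\alpha\beta\le(\alpha^2+\beta^2)/2$ gives
\[
\mathbb P(v_i=v'_k)\le\tfrac12\col(v_i\mid X_0,X_s)+\tfrac12\col(v_k\mid X_0,X_s)=o(1).
\]
So with high probability all the copies are $s$-paths and no two share an internal vertex. In that event, any set of at most $2\ell$ vertices outside $X_0$ and $X_s$ misses one of the paths, and $(X_0,X_s)$ is $s$-linked.
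\end{proof}

\subsection{Adding a vertex}\label{subsec:step}

A tight path must change the coordinates in the cyclic order $1,2,\ldots,r$. The next lemma lets the path change coordinate $j$ while the distribution of its endpoints either follows the walk or stays the same. The second option allows us to follow a word written in a different order.

\begin{lemma}\label{lem:step}
Let $r\le s<\ell$ and $j\equiv s+1\pmod r$. If the word $w$ is $s$-linked and $\kappa(w,j)=o(1)$, then both $w$ and $wj$ are $(s+1)$-linked.
\end{lemma}

\begin{proof}
Draw $(x,Y)$ from $\mu_w$ and put $L=L_j(Y)$. Let $p$ be either $Y$ or a uniformly random member of $L$, so that $(x,p)$ has distribution $\mu_w$ or $\mu_{wj}$, respectively. Let $v$ be coordinate $j$ of $p$. With high probability $v$ is not a vertex of $x$. In the first case this is because $(x,Y)$ is $s$-linked with high probability, and in the second because $|L|\ge d$.

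Let $Y_1,\ldots,Y_{2\ell+1}$ be copies of $Y$, conditionally independent given $(x,L)$. Each pair $(x,Y_i)$ has distribution $\mu_w$, and any two copies coincide with probability $\kappa(w,j)$. So with high probability the $Y_i$ are distinct, every $(x,Y_i)$ is $s$-linked, and $v$ is not in $x$. We show that $(x,p)$ is $(s+1)$-linked whenever this happens.

Let $U$ be a set of at most $2\ell-s-1$ vertices outside $x$ and $p$, and put $U'=U\cup\{v\}$. Distinct members of $L$ have distinct $j$-th coordinates, so some $Y_i$ has its $j$-th coordinate outside $U'$. The other coordinates of $Y_i$ are those of $p$, so they also lie outside $U'$, as do the vertices of $x$. Therefore some $s$-path $v_1,\ldots,v_{s+r}$ from $x$ to $Y_i$ avoids $U'$. Its vertex $v_{s+1}$ is coordinate $j$ of $Y_i$. Appending $v$ therefore gives an $(s+1)$-path from $x$ to $p$ that avoids $U$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:flat}}\label{subsec:closing}

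\begin{proof}[Proof of Theorem~\ref{thm:flat}]
For $0\le b\le s_0$ put $w(b)=u^{2a_0}\bar u_b$. By Lemma~\ref{lem:shift},
\begin{equation}\label{eq:all}
\kappa(w(b),j)=o(1)\qquad\text{for all $0\le b\le s_0$ and all $j\in[r]$.}
\end{equation}
Put $t=(r+1)s_0$. This is a multiple of $r$, and $t\le\ell/2$.

We show by induction on $b$ that $w(b)$ is $s$-linked for some $s\le s_0+rb$. The case $b=0$ is Lemma~\ref{lem:forward}. For the inductive step, write $w(b+1)=w(b)j$. By~\eqref{eq:all} and Lemma~\ref{lem:step}, we may increase $s$ by one without changing the word. After at most $r-1$ such increases we have $s+1\equiv j\pmod r$. One more application of Lemma~\ref{lem:step} shows that $w(b+1)$ is $(s+1)$-linked. This completes the induction.

Thus $w=w(s_0)=u^{2a_0}\bar u^{2a_0}$ is $s$-linked for some $s\le t$. Increasing $s$ in the same way, we find that $w$ is both $t$-linked and $(\ell-t)$-linked. We have applied Lemma~\ref{lem:step} at most $\ell$ times, so all failure probabilities are still $o(1)$.

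The word $w$ is a palindrome, so $\mu_w(x,y)=\mu_w(y,x)$ for all $x,y\in P$. If $\eta$ is small enough and $d$ is large enough, there is therefore a pair such that $(x,y)$ is $t$-linked and $(y,x)$ is $(\ell-t)$-linked. Choose a $t$-path from $x$ to $y$. Then choose an $(\ell-t)$-path from $y$ to $x$ avoiding the $t-r$ internal vertices of the first. Since $r$ divides $t$ and $\ell-t$, both paths list the vertices of $x$, and those of $y$, in the order of their coordinates. Their union is a tight cycle on
\[
2r+(t-r)+(\ell-t-r)=\ell
\]
vertices.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:algebraic}

We choose the lines so that, for each word, the walks lie on one irreducible variety. Almost all walks are then generic, and~\eqref{eq:flat} follows by comparing dimensions.

We use two estimates of Lang and Weil~\cite{LW}. In both, the implied constants depend only on $N$ and on the number and degrees of the defining polynomials.
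\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{fact:upper} A constructible subset of $\overline{\F}_q^{\,N}$ of dimension $e$ has $O(q^e)$ points in $\F_q^N$.
\item\label{fact:lower} A geometrically irreducible affine variety of dimension $e$ defined over $\F_q$ has $q^e+O(q^{e-1/2})$ points in $\F_q^N$.
\end{enumerate}

\subsection{Irreducible lines}\label{subsec:lines}

In this subsection all varieties are over an algebraically closed field $\K$. The first lemma is a standard birational form of Stein factorization.

\begin{lemma}\label{lem:factor}
Let $Y$ be an irreducible affine variety, let $\pi:Y\to\K^N$ be a morphism, and put $\delta=\dim Y-\dim\overline{\pi(Y)}$. After replacing $Y$ by a dense open subset, we can write $\pi=\beta\circ\rho$, where $\rho:Y\to B$ is a flat morphism to an affine variety, $\beta:B\to\K^N$ is finite, and every nonempty fibre of $\rho$ is irreducible of dimension $\delta$. These properties persist if $Y$ is replaced by a smaller dense open subset.
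\end{lemma}

\begin{proof}
Let $F$ be the algebraic closure of the function field of $\overline{\pi(Y)}$ inside the function field $\K(Y)$. It is a finite extension, since $\K(Y)$ is finitely generated. Let $B$ be the normalization of $\overline{\pi(Y)}$ in $F$, with its finite morphism $\beta$. The inclusion $F\subseteq\K(Y)$ defines a dominant morphism $\rho$ from a dense open subset of $Y$ to $B$, and $\pi=\beta\circ\rho$ there.

As $F$ is algebraically closed in $\K(Y)$, the generic fibre of $\rho$ is geometrically irreducible~\cite[4.5.9]{EGA}. Geometric irreducibility of the fibres is a constructible condition on the base~\cite[9.7.7]{EGA}, and $\rho$ is flat over a dense open subset of $B$~\cite[6.9.1]{EGA}. Together with the theorem on fibre dimension, this gives a dense open subset of $B$ over which $\rho$ is flat with irreducible fibres of dimension $\delta$. Restrict $Y$ to its preimage. Further restriction preserves flatness, and replaces each fibre by an open subset of itself.
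\end{proof}

Now let $Y\subseteq(\K^D)^r$ be an irreducible variety of dimension $e$, and let $\pi_j$ be the map that forgets the $j$-th of the $r$ entries. Apply Lemma~\ref{lem:factor} to $\pi_1,\ldots,\pi_r$, and replace $Y$ by one dense open subset that works for all of them. We obtain maps $\rho_j$ and $\beta_j$, and fibre dimensions $\delta_j$. For a word $w=j_1\cdots j_t$ define
\[
W_w=\bigl\{(y_0,\ldots,y_t)\in Y^{t+1}:\rho_{j_i}(y_{i-1})=\rho_{j_i}(y_i)\text{ for }1\le i\le t\bigr\}.
\]

\begin{lemma}\label{lem:irreducible}
The variety $W_w$ is irreducible, of dimension $e+\delta_{j_1}+\cdots+\delta_{j_t}$.
\end{lemma}

\begin{proof}
We use induction on the length of $w$, the empty word giving $Y$. The projection $W_{wj}\to W_w$ is a base change of $\rho_j$. It is therefore flat, and so open~\cite[2.4.6]{EGA}. It is surjective, because the last point can be repeated, and its fibres are irreducible of dimension $\delta_j$.

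Take two nonempty open subsets of $W_{wj}$. Their images are open in the irreducible variety $W_w$, so the images intersect. The two sets thus meet a common fibre, and they intersect inside it because the fibre is irreducible. Hence $W_{wj}$ is irreducible, and its dimension is $\dim W_w+\delta_j$.
\end{proof}

\subsection{Choosing the line system}\label{subsec:system}

Suppose that Theorem~\ref{thm:main} fails for some $r,m,\ell,D$. Then there is a sequence of pairs $H\subseteq G$ satisfying its hypotheses, over fields $\F_q$, along which
\begin{equation}\label{eq:contrary}
\frac1{|E(H)|}\left(\frac{|E(H)|}{|\sh H|}\right)^{m}\longrightarrow\infty.
\end{equation}
In particular $|E(H)|\to\infty$, and so $q\to\infty$. From now on, asymptotic notation refers to this sequence. Put $\theta=q^{-1/(6\ell)}$.

To keep the complexity of all auxiliary varieties bounded, we use an ultraproduct in the usual way; see~\cite[Appendix A]{BGT}. Fix a nonprincipal ultrafilter on the sequence. Let $K\subseteq\K$ be the ultraproducts of the fields $\F_q$ and $\overline{\F}_q$, respectively. The field $\K$ is algebraically closed. A variety or morphism over $\K$ is described by finitely many polynomials, and so specializes to one of bounded complexity over $\overline{\F}_q$ for almost all terms. Inclusions, irreducibility, and dimensions and finite sizes of fibres are first-order conditions on the coefficients, so by \L o\'s's theorem they are preserved for almost all terms. We use only finitely many such statements, and may pass to an infinite subsequence on which they all hold. We give an object and its specializations the same name.

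The ordered edges of the hypergraphs $G$ are the specializations of the set $X(K)$ of $K$-points of a constructible set $X\subseteq(\K^D)^r$ defined over $K$. Let $Z$ be the Zariski closure of $X(K)$, and put $e=\dim Z$. Each irreducible component of $Z$ is the closure of a set of $K$-points of $X$. It is therefore defined over $K$, and $X$ contains a dense open subset of it. By~\ref{fact:upper} and~\ref{fact:lower},
\[
|E(G)|=\Theta(q^e),\qquad\text{and so}\qquad|E(H)|=\Omega(\theta q^e).
\]

Some component $Y$ of $Z$ contains $\Omega(|E(H)|)$ ordered edges of $H$. Since $q^{e-1}=o(\theta q^e)$, estimate~\ref{fact:upper} shows that $\dim Y=e$. Shrink $Y$ as in Section~\ref{subsec:lines}, which removes only $O(q^{e-1})$ points with coordinates in $\F_q$. Let $P_0$ be the set of ordered edges of $H$ in what remains, so that $|P_0|=\Theta(|E(H)|)$.

Define the $j$-lines of $P_0$ to be its nonempty intersections with the fibres of $\rho_j$. Since $\pi_j=\beta_j\circ\rho_j$, this is a line system. Let $N_j$ be the number of $j$-lines. The fibres of $\beta_j$ have bounded size, so $N_j=O(|\pi_j(P_0)|)$. Each element of $\pi_j(P_0)$ is an ordering of a member of $\sh H$, and is an $\F_q$-point of a variety of dimension $e-\delta_j$. Hence
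\begin{equation}\label{eq:lines}
N_j=O(|\sh H|)\qquad\text{and}\qquad N_j=O(q^{e-\delta_j}).
\end{equation}

As long as some nonempty $j$-line has fewer than $|P_0|/(2rN_j)$ remaining members, for any $j$, delete those members. Each line is deleted at most once, so at most half of $P_0$ is lost. Let $P$ be the remaining line system, and let $d$ be the least size of a line in it. By~\eqref{eq:lines},
\begin{equation}\label{eq:sizes}
|P|=\Omega(\theta q^e),\qquad |L_j(p)|=\Omega(\theta q^{\delta_j})\ \text{ for all $p\in P$},\qquad d=\Omega\bigl(|E(H)|/|\sh H|\bigr).
\end{equation}
The last estimate and~\eqref{eq:contrary} give $d\to\infty$, and $|P|\le d^m$ for all but finitely many terms. A $j$-line has $O(q^{\delta_j})$ members by~\ref{fact:upper}, so every $\delta_j$ is at least $1$. Consequently
\begin{equation}\label{eq:d}
d=\Omega(\theta q).
\end{equation}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{subsec:completing}

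\begin{lemma}\label{lem:flat}
For every fixed $\eta>0$, the system $P$ is $(d,\eta,\ell)$-flat for all but finitely many terms of the sequence.
\end{lemma}

\begin{proof}
Fix a word $w$ of length $t\le\ell$, and put $g=\dim W_w$. Every outcome of the $w$-walk is an $\F_q$-point of $W_w$. By~\eqref{eq:walk}, \eqref{eq:sizes} and Lemma~\ref{lem:irreducible}, each outcome has probability
\begin{equation}\label{eq:atom}
O\bigl(\theta^{-t-1}q^{-g}\bigr)=O\bigl(q^{1/5-g}\bigr).
\end{equation}

Let $\varphi$ be the endpoint map $(y_0,\ldots,y_t)\mapsto(y_0,y_t)$ on $W_w$, and let $h$ be the dimension of the closure of its image. This image contains $S_w$, so~\ref{fact:upper} gives
\begin{equation}\label{eq:support}
|S_w|=O(q^h).
\end{equation}
Since $W_w$ is irreducible, it has a dense open subset $W^\circ$ on which every nonempty fibre of $\varphi$ has dimension $g-h$, and the complement $W_w\setminus W^\circ$ has dimension less than $g$.

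Let $A\subseteq P^2$ with $|A|\le d^{-1/4}|S_w|$. By~\ref{fact:upper} and~\eqref{eq:support}, the number of outcomes with endpoints in $A$ is at most
\[
O(q^{g-1})+O\bigl(|A|\,q^{g-h}\bigr)=O\bigl(q^g(q^{-1}+d^{-1/4})\bigr).
\]
By~\eqref{eq:d}, $d^{-1/4}=O(q^{-6/25})$. Multiplying by~\eqref{eq:atom}, we obtain $\mu_w(A)=O(q^{-1/25})$, uniformly in $A$. There are only finitely many words of length at most $\ell$, so~\eqref{eq:flat} holds once $q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem is false, and form the line systems $P$ of Section~\ref{subsec:system}. Let $\eta$ and $d_0$ be given by Theorem~\ref{thm:flat}. Far enough along the sequence, we have $d\ge d_0$ and $|P|\le d^m$, and $P$ is $(d,\eta,\ell)$-flat by Lemma~\ref{lem:flat}. Theorem~\ref{thm:flat} then gives a copy of $C_\ell^r$ in $H$, a contradiction.
\end{proof}

\end{document}
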